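\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\B}{\mathcal{B}}
\newcommand{\onea}{\mathbf{1}_A}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\title[An Elementary Proof of the Classification of CT Artifacts]
{An Elementary Proof of the Classification of Artifacts from
Incomplete X-ray CT Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

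\begin{document}

\begin{abstract}
Borg, Frikel, J{\o}rgensen and Quinto classified the singular artifacts
that filtered backprojection produces from X-ray data on an arbitrary
set of lines. Their proof rests on the theory of elliptic Fourier
integral operators. This article proves the classification from the
Fourier slice theorem, the first properties of wavefront sets, and the
implicit function theorem. In a given direction, the reconstruction has
the same singularities as the unfiltered backprojection over a short
range of angles, which is an ordinary integral along a sinusoid in the
sinogram. Where the complete data are smooth and nonzero, this integral
is smooth if the sinusoid crosses the boundary of the data set, is not
Lipschitz if the sinusoid touches the boundary, and has a kink if the
sinusoid crosses at a corner. We also find the Sobolev order of these
artifacts. For a corner streak it is $1/2$, which corrects the value $1$
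stated earlier.
\end{abstract}

\maketitle

\section{Introduction}

X-ray computed tomography (CT) recovers a density from its integrals over
lines. When all lines are measured, filtered backprojection (FBP) does
this exactly. Often some lines are missing, because the range of angles is
limited, the detector is narrow, or part of the apparatus blocks the
beam. If the missing values are set to zero and FBP is applied anyway,
the image acquires streaks and curves that do not belong to the object.

Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} determined where such
artifacts lie for an arbitrary data set. All of them come from its
boundary. A smooth piece of boundary with finite slope generates a curve,
a corner generates a streak, and a singularity of the object normal to a
boundary line can spread along that line. Our purpose is to give a short,
self-contained proof of this result.

\subsection{Related research}

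The proof in \cite{BFJQ} treats the X-ray transform $R$ and its dual $R^*$
as elliptic Fourier integral operators satisfying the Bolker assumption
\cite{GS,Quinto93}. It carries the wavefront set of the object into the
sinogram, accounts for the wavefront set of the cutoff, and carries the
result back. Quinto and Rieder \cite{QR} have recently used Fourier
integral operators to study limited data artifacts for a class of
generalized Radon transforms. The streaks caused by metal and by beam
hardening are analyzed microlocally in \cite{WZ,Ka25}.

Our proof combines two older ideas. The first comes from limited-angle
tomography \cite{Ka97,FQ13,Nguyen}: a cutoff in the angle acts on the
reconstruction as a Fourier multiplier. The second is due to Ramm and
Zaslavsky \cite{RZ}, whose work is closest to ours in method. They studied
$Rf$ for piecewise smooth $f$ by following the endpoints of the interval
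of integration. They found smoothness at transversal lines, a square root
at a generic tangent, and a kink at lines through a corner. We apply this
reasoning to $R^*$, with sinusoids in place of lines. Since the boundary
of a data set may be tangent to a sinusoid to any order, we replace their
use of the Morse lemma by an inequality.

\subsection{Basic setup and the method}

Write $\theta=(\cos\vp,\sin\vp)$, let $A$ be the set of $(\vp,p)$ for
which the line $x\cdot\theta=p$ is measured, and let $g=\onea Rf$ be the
data. For a smooth bump $\chi$ concentrated near an angle $\vp_0$, put
\begin{equation}\label{U}
U_\chi(x)=\int\chi(\vp)\,g(\vp,x\cdot\theta)\,d\vp .
\end{equation}
Up to a smooth function, $U_\chi$ is obtained from the FBP reconstruction
by a Fourier multiplier that does not vanish in the directions
$\pm\theta_0$. So the two have the same singularities in those directions.

The integral \eqref{U} runs along the sinusoid $p=x\cdot\theta$. As $x$
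moves along the line with parameters $z_0=(\vp_0,p_0)$, its sinusoid
pivots about $z_0$ and takes every finite slope once. Suppose that
$z_0\in\bd(A)$ and that $Rf$ is smooth and nonzero near $z_0$. Three
computations then give the classification.
\begin{itemize}
\item If the sinusoid \emph{crosses} a smooth boundary, the endpoint of
integration depends smoothly on $x$. There is no artifact.
\item If it \emph{touches} the boundary, moving $x$ by $h$ changes the
range of integration by at least a multiple of $\sqrt h$. This gives one
point of an artifact curve.
\item If it crosses at a \emph{corner}, the integral involves the larger
of two smooth endpoints and so has a kink. This happens for all but at
most two slopes, and gives a streak.
\end{itemize}
We need no Fourier integral operators and no stationary phase, and we
never consider the wavefront set of a sinogram.

\subsection{Organization of the article}

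Section \ref{sect:basis} fixes notation and lists the textbook facts we
use. Section \ref{sect:results} states the classification, and Section
\ref{sect:examples} illustrates the method. Section \ref{sect:strength}
gives the strength of the artifacts, and Section \ref{sect:disc} comments
on the scope of the argument. The proofs are in the appendix.

\section{Mathematical basis}\label{sect:basis}

Throughout, $D$ is the closed unit disk and the object $f\in L^2(D)$ is
extended by zero to $\rr^2$. We take $f$ real-valued; Remark
\ref{rem:complex} covers complex $f$.

\subsection{Notation}

We use coordinates $(\vp,p)$ on $S^1\times\rr$ and write
$\theta=(\cos\vp,\sin\vp)$, $\theta^\perp=(-\sin\vp,\cos\vp)$ and
$L(\vp,p)=\{x: x\cdot\theta=p\}$. A point $z_0=(\vp_0,p_0)$ has
associated vectors $\theta_0,\theta_0^\perp$ and line $L_0=L(z_0)$. Sets
and functions invariant under $(\vp,p)\mapsto(\vp+\pi,-p)$ are called
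\emph{symmetric}. The Heaviside function is $H$. The X-ray transform and
its transpose are
\[
Rf(\vp,p)=\int_\rr f(p\theta+t\theta^\perp)\,dt,\qquad
R^*g(x)=\int_0^{2\pi}g(\vp,x\cdot\theta)\,d\vp .
\]

By a \emph{sinogram} we mean a symmetric measurable function $g$ for which
$\int|g(\vp,p)|\,dp$ is bounded in $\vp$. Both $Rf$ and its restrictions
to symmetric measurable sets are sinograms. Put
$\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$ and
$\hat g(\vp,\tau)=\int e^{-i\tau p}g(\vp,p)\,dp$. Fubini's theorem gives
the Fourier slice theorem $\widehat{Rv}(\vp,\tau)=\hat v(\tau\theta)$.

The FBP filter $\Lambda$ multiplies $\hat g$ by $|\tau|/4\pi$, and the
reconstruction from $g$ is the tempered distribution $\B g=R^*\Lambda g$.
For a Schwartz function $v$,
\[
\langle\B g,v\rangle=\langle\Lambda g,Rv\rangle
=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_\rr
\hat g(\vp,\tau)\,\hat v(-\tau\theta)\,|\tau|\,d\tau\,d\vp .
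\]
Here $\tau\theta$ covers the plane twice, so
\begin{equation}\label{slice}
\widehat{\B g}(\tau\theta)=\hat g(\vp,\tau).
\end{equation}
In particular $\widehat{\B g}$ is bounded and $\B Rf=f$.

\subsection{Wavefront sets}

A \emph{cutoff at $x_0$} is a function $\psi\in C_c^\infty(\rr^2)$ with
$\psi(x_0)\ne0$.

\begin{definition}
Let $v$ be a distribution and $\xi_0\neq0$. Then $(x_0,\xi_0)\notin\WF(v)$
if, for some cutoff $\psi$ at $x_0$, $\widehat{\psi v}$ decays rapidly in
an open cone $V\ni\xi_0$. We say that $v$ is \emph{in $H^s$ at
$(x_0,\xi_0)$} if, for some such $\psi$ and $V$,
\[
\int_V|\widehat{\psi v}(\xi)|^2(1+|\xi|^2)^s\,d\xi<\infty .
\]
The pairs at which this fails form the closed set $\WF_s(v)$. For a line
$L=L(\vp,p)$, set
\[
N(L)=\{(x,\omega\theta):x\in L,\ \omega\ne0\},\qquad
\WF_L(v)=\WF(v)\cap N(L).
\]
If $\WF_L(v)$ is empty, $v$ is \emph{smooth normal to $L$}.
\end{definition}

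We quote only the following facts. For the first two see
\cite[\S8.1]{Ho}. The third \cite{Petersen} is needed only for Sobolev
orders.
\begin{enumerate}[label=(W\arabic*)]
\item $\WF(v)$ is closed in $\rr^2\times(\rr^2\setminus0)$. It has no
element over $x_0$ exactly when $v$ is smooth near $x_0$. Differentiation
and multiplication by smooth functions do not enlarge it. For real $v$ it
is invariant under $\xi\mapsto-\xi$.
\item If $v$ has compact support and $\WF(v)$ has no direction in a closed
cone $\Gamma$, then $\hat v$ decays rapidly in $\Gamma$.
\item $v$ is in $H^s$ at $(x_0,\xi_0)$ exactly when $v=v_1+v_2$ with
$v_1\in H^s(\rr^2)$ and $(x_0,\xi_0)\notin\WF(v_2)$.
\end{enumerate}

\begin{example}[A kink]\label{ex:kink}
Use coordinates $t=x\cdot\theta_0^\perp$ and $r=x\cdot\theta_0-p_0$, with
dual variables $\sigma,\tau$. Let $\psi$ be a cutoff at $x_0\in L_0$.
Integrating by parts on each side of $r=0$ gives, for $|\tau|\geq 1$ and
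every $N$,
\[
\widehat{\psi|r|}(\sigma,\tau)
=-\frac2{\tau^2}\int\psi(t,0)e^{-i\sigma t}\,dt
+O\bigl(|\tau|^{-3}(1+|\sigma|)^{-N}\bigr).
\]
The integral is a nonzero Schwartz function of $\sigma$. Hence both
$(x_0,\pm\theta_0)$ lie in $\WF(|r|)$, and $|r|$ is in $H^s$ at each of
them exactly when $\int_1^\infty\tau^{2s-4}\,d\tau<\infty$, that is, when
$s<3/2$. A smooth factor that is nonzero at $x_0$ changes neither
statement. Both pairs also lie in $\WF(r|r|)$, because
$\partial_r(r|r|)=2|r|$.
\end{example}

\section{Main results}\label{sect:results}

The hypotheses and theorems of this section are those of
\cite[\S3]{BFJQ}, except that Theorem \ref{thm:streak}\,A is more explicit
here. The reconstruction from data on $A$ is
\[
\LA f=R^*\Lambda(\onea Rf)=\B(\onea Rf).
\]

\begin{assumption}\label{hyp}
The data set $A$ is a nonempty, proper, symmetric subset of
$S^1\times\rr$ that equals the closure of its interior.
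\end{assumption}

\begin{definition}
The boundary $\bd(A)$ is \emph{smooth at $z_0$} if it is a $C^\infty$
curve near $z_0$. Its \emph{slope} is then $dp/d\vp\in\rr\cup\{\infty\}$,
and it is \emph{vertical} if the slope is infinite. It has a
\emph{corner at $z_0$} if, near $z_0$, it consists of two arcs that end at
$z_0$ and are parts of smooth curves meeting transversally there.
\end{definition}

\subsection{Singularities and artifacts}

An \emph{artifact} is an element of $\WF(\LA f)\setminus\WF(f)$. A
\emph{streak} is a curve of base points of artifacts that lies in a line.
The first theorem confines artifacts to the boundary of the data set.

\begin{theorem}[Visible and invisible singularities]\label{thm:visible}
Let $f\in L^2(D)$ and let $A$ satisfy Assumption \ref{hyp}.
\begin{enumerate}[label=\Alph*.]
\item If $z_0\in\intt(A)$, then $\WF_{L_0}(\LA f)=\WF_{L_0}(f)$.
\item If $z_0\notin A\cap\supp(Rf)$, then $\WF_{L_0}(\LA f)=\emptyset$.
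\item If $(\vp,x\cdot\theta)\in\intt(A)$ for all $\vp$, then $\WF(\LA f)$
and $\WF(f)$ agree over $x$.
\end{enumerate}
In particular, $N(L_0)$ contains no artifact unless $z_0\in\bd(A)$.
\end{theorem}

\subsection{Singular artifacts}

The next two theorems describe what boundary points produce. When $f$ is
smooth normal to $L_0$, the function $Rf$ is smooth near $z_0$ (Lemma
\ref{lem:Rf}), so the value $Rf(z_0)$ is well defined.

\begin{theorem}[Artifact curves]\label{thm:curve}
Let $f\in L^2(D)$ and let $A$ satisfy Assumption \ref{hyp}. Suppose that
near $z_0\in\bd(A)$ the boundary is a smooth graph $p=b(\vp)$ over an open
interval $I$, and put
\[
x_b(\vp)=b(\vp)\theta+b'(\vp)\theta^\perp,\qquad\vp\in I .
\]
\begin{enumerate}[label=\Alph*.]
\item The $x_b$-curve is either a single point or contained in no line.
\item Suppose that $f$ is smooth normal to $L_0$.
\begin{enumerate}[label=(\arabic*)]
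\item We have
$\WF_{L_0}(\LA f)\subset\{(x_b(\vp_0),\omega\theta_0):\omega\ne0\}$.
\item If $Rf$ vanishes near $z_0$, then $\WF_{L_0}(\LA f)=\emptyset$, and
$(x_b(\vp),\omega\theta)\notin\WF(\LA f)$ for all $\vp$ near $\vp_0$ and
$\omega\ne0$.
\item If $Rf(z_0)\ne0$, then the inclusion in (1) is an equality, and
$(x_b(\vp),\omega\theta)$ is an artifact for all $\vp$ near $\vp_0$ and
$\omega\ne0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[Streak artifacts]\label{thm:streak}
Let $f\in L^2(D)$, let $A$ satisfy Assumption \ref{hyp}, and let
$z_0\in\bd(A)$.
\begin{enumerate}[label=\Alph*.]
\item A singularity of the object normal to $L_0$ can produce a streak on
$L_0$. Indeed, whenever $\bd(A)$ is smooth at $z_0$ and $|p_0|<1$, there
is an object $f$, singular normal to $L_0$ at one point only, with
$\WF_{L_0}(\LA f)=N(L_0)$.
\item If $f$ is smooth normal to $L_0$ and $\bd(A)$ is smooth and vertical
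at $z_0$, then $\WF_{L_0}(\LA f)=\emptyset$.
\item A nonsmooth boundary point can produce a streak without any
singularity of the object. Indeed, if $\bd(A)$ has a corner at $z_0$, $f$
is smooth normal to $L_0$, and $Rf(z_0)\ne0$, then
$\WF_{L_0}(\LA f)=N(L_0)$.
\end{enumerate}
\end{theorem}

The last theorem says that this list is complete.

\begin{theorem}[Completeness]\label{thm:complete}
Let $f\in L^2(D)$ and let $A$ satisfy Assumption \ref{hyp}. If
$(x,\xi)\in N(L_0)$ is an artifact, then $z_0\in\bd(A)$ and one of the
following holds.
\begin{enumerate}[label=(\roman*)]
\item The boundary is smooth with finite slope at $z_0$, and
$x=x_b(\vp_0)$.
\item The object has a singularity normal to $L_0$, so $L_0$ is a line of
the kind in Theorem \ref{thm:streak}\,A.
\item The boundary is not smooth at $z_0$, so $L_0$ is a line of the kind
in Theorem \ref{thm:streak}\,C.
\end{enumerate}
\end{theorem}

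These four theorems are proved in Appendix \ref{app:main}.

\section{Illustrations of the method}\label{sect:examples}

The range of integration in \eqref{U} can often be written down.

\subsection{Region-of-interest data}

Let $A=\{|p|\le c\}$. The angles of the measured lines through $x$ have
total length $2\pi$ if $|x|\le c$ and $4\arcsin(c/|x|)$ if $|x|>c$. This
function has a square root singularity on the circle $|x|=c$, which is
the $x_b$-curve.

\subsection{A corner}

Let $A=\{\vp\ge0,\ p\ge0\}$ near $z_0=(0,0)$, so that $L_0=\{x_1=0\}$. For
$x$ near a point of $L_0$ with $x_2>0$, the integration starts at
$\max\{0,-\arctan(x_1/x_2)\}$. This function has a kink along $L_0$, which
is the streak.

\section{Strength of the artifacts}\label{sect:strength}

The object-independent artifacts have the following Sobolev orders.

\begin{theorem}\label{thm:Sobolev}
Let $f\in L^2(D)$ and let $A$ satisfy Assumption \ref{hyp}. Suppose that
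$z_0\in\bd(A)$, $f$ is smooth normal to $L_0$, and $Rf(z_0)\ne0$. Let
$\omega\ne0$.
\begin{enumerate}[label=\Alph*.]
\item If $\bd(A)$ is smooth with finite slope at $z_0$, then $\LA f$ is in
$H^s$ at $(x_b(\vp_0),\omega\theta_0)$ exactly when $s<0$.
\item Let $\bd(A)$ have a corner at $z_0$ with slopes
$\alpha_1,\alpha_2\in\rr\cup\{\infty\}$, and let
$x_0=p_0\theta_0+t\theta_0^\perp$. If $t\ne\alpha_1,\alpha_2$, then
$\LA f$ is in $H^s$ at $(x_0,\omega\theta_0)$ exactly when $s<1/2$. If
$t=\alpha_1$ or $t=\alpha_2$, then $(x_0,\omega\theta_0)\in\WF_0(\LA f)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:Sobolev}. Part A is
\cite[Theorem 5.2\,A]{BFJQ}. Part B implies the inclusion
$N(L_0)\subset\WF_1(\LA f)$ of \cite[Theorem 5.2\,B]{BFJQ}. The arXiv
version of that theorem also asserts regularity $H^s$ for all $s<1$ away
from the exceptional points, and part B shows that this fails for
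$1/2\le s<1$. The computation made there leads to $1/2$ as well. It shows
that the localized Fourier transform of $\onea$ decays like $|\eta|^{-2}$
in generic directions. On a two-dimensional cone this means $H^s$ for
$s<1$, and $R^*\Lambda$ then loses half a derivative.

\section{Discussion}\label{sect:disc}

The filter plays almost no part in the argument. For instance, replacing
$\Lambda$ by $-\partial_p^2$ multiplies \eqref{slice} by $4\pi|\xi|$. By
Lemma \ref{lem:mult}, all wavefront sets stay the same and all Sobolev
orders drop by one.

The argument does depend on the Fourier slice theorem. For the weighted
and curved transforms mentioned in \cite[\S8.2]{BFJQ}, Fourier integral
operators remain the natural tool.

\appendix

\section{Proofs}

\subsection{Building blocks}

We start with a standard lemma on Fourier multipliers and include its
proof.

\begin{lemma}\label{lem:mult}
Let $v$ be a tempered distribution on $\rr^2$.
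\begin{enumerate}[label=\Alph*.]
\item If $\hat v(\xi)=0$ for large $\xi$ in an open cone $V$, then
$\WF(v)$ has no direction in $V$.
\item Let $m\in C^\infty(\rr^2)$ be positively homogeneous of degree $k$
for $|\xi|\ge1$, and define $T_m$ by $\widehat{T_mv}=m\hat v$. Then
$\WF(T_mv)\subset\WF(v)$ and $\WF_{s-k}(T_mv)\subset\WF_s(v)$. Both are
equalities in every direction $\xi_0\in S^1$ with $m(\xi_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A large $\xi$ in a closed subcone of $V$ has distance at least $c|\xi|$
from $\supp\hat v$. So $\hat\psi*\hat v$ decays rapidly there, which
proves A.

Let $(x_0,\xi_0)\notin\WF(v)$. By (W1) and (W2) there is a cutoff $\psi$,
equal to $1$ near $x_0$, such that $\widehat{\psi v}$ decays rapidly in an
open cone around $\xi_0$. So does $m\widehat{\psi v}$. Hence $T_m(\psi v)$
is a smooth function plus a distribution to which A applies. The
convolution kernel of $T_m$ agrees with a Schwartz function outside any
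neighborhood of $0$, because $\partial^\beta(\xi^\nu m)$ is integrable
when $|\beta|$ is large. Therefore $T_m((1-\psi)v)$ is smooth near $x_0$,
and $(x_0,\xi_0)\notin\WF(T_mv)$. The Sobolev inclusion follows from (W3),
since $T_m$ maps $H^s$ to $H^{s-k}$.

If $m(\xi_0)\ne0$, choose $m'$ of degree $-k$ with $m'm=1$ for large $\xi$
in a cone around $\xi_0$. Part A applies to $v-T_{m'}T_mv$, so the
inclusions for $T_{m'}$ give the reverse ones.
\end{proof}

A \emph{window} is a nonnegative $\chi\in C_c^\infty(\vp_0-1,\vp_0+1)$
with $\chi(\vp_0)=1$. A statement holds \emph{for narrow windows} if it
holds whenever $\supp\chi$ is close enough to $\vp_0$. The next
proposition removes the filter and all distant angles at once.

\begin{proposition}\label{prop:U}
Let $g$ be a sinogram, let $u=\B g$, and define $U_\chi$ by \eqref{U}.
\begin{enumerate}[label=\Alph*.]
\item For any window, $\WF(u)$ and $\WF(U_\chi)$ agree in the directions
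$\pm\theta_0$, and so do $\WF_s(u)$ and $\WF_{s+1}(U_\chi)$.
\item If neither of $(x_0,\pm\theta_0)$ lies in $\WF(u)$, then $U_\chi$ is
smooth near $x_0$ for narrow windows.
\item If $g$ vanishes near $z_0$, then $u$ is smooth normal to $L_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a Schwartz function $v$, Fubini's theorem and the slice theorem give
\[
\langle U_\chi,v\rangle=\iint\chi\,g\,Rv\,dp\,d\vp
=\frac1{2\pi}\iint\chi(\vp)\,\hat g(\vp,\tau)\,\hat v(-\tau\theta)
\,d\tau\,d\vp .
\]
Substitute $\xi=\tau\theta$, where $|\vp-\vp_0|\le\pi/2$ and $\tau\in\rr$,
so that $d\xi=|\tau|\,d\tau\,d\vp$. By \eqref{slice},
\[
\widehat{U_\chi}(\tau\theta)=\frac{2\pi\chi(\vp)}{|\tau|}\,
\hat u(\tau\theta).
\]
Changing this multiplier near $\xi=0$ changes $U_\chi$ by a smooth
function. So $U_\chi$ equals $T_mu$ plus a smooth function, where $m$ has
degree $-1$ and $m(\pm\theta_0)\ne0$. Lemma \ref{lem:mult}\,B gives A.

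In B, since $\WF(u)$ is closed, a narrow window has
$(x_0,\pm\theta)\notin\WF(u)$ for all $\vp\in\supp\chi$. Lemma
\ref{lem:mult}\,B excludes these directions from $\WF(U_\chi)$ over $x_0$,
and Lemma \ref{lem:mult}\,A excludes all others.

In C, given $x_0\in L_0$, the function $U_\chi$ vanishes near $x_0$ for
narrow windows. Now use A.
\end{proof}

We need one fact about $Rf$. It is a special case of a theorem of Quinto
\cite{Quinto93}, and it has a direct proof.

\begin{lemma}\label{lem:Rf}
If $f\in L^2(D)$ is smooth normal to $L_0$, then $f$ is smooth normal to
all nearby lines, and $Rf$ is smooth near $z_0$.
\end{lemma}

\begin{proof}
The set $\WF(f)\cap\{|\xi|=1\}$ is compact. So for some $\varepsilon>0$ it
contains no $(x,\pm\theta)$ with $|\vp-\vp_0|\le\varepsilon$ and $x$ in
the strip $|x\cdot\theta_0-p_0|\le2\varepsilon$. Lines near $L_0$ meet $D$
only in the thinner strip $|x\cdot\theta_0-p_0|\le\varepsilon$, which
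proves the first claim.

Let $f_1=\zeta f$, where $\zeta$ is smooth, is supported in the wider
strip, and equals $1$ on the thinner one. Then $Rf=Rf_1$ near $z_0$. Apply
(W1) and (W2) to the functions $x^\beta f_1$. It follows that every
derivative of $\hat f_1$ decays rapidly in the cone
$\{\tau\theta:\tau\in\rr,\ |\vp-\vp_0|\le\varepsilon\}$. Hence
\[
Rf_1(\vp,p)=\frac1{2\pi}\int e^{i\tau p}\hat f_1(\tau\theta)\,d\tau
\]
may be differentiated any number of times for $|\vp-\vp_0|<\varepsilon$.
\end{proof}

The last building block contains the three computations described in the
introduction. In it, $a,\rho_1,\rho_2$ are real and smooth near $z_0$, with
$\rho_j(z_0)=0$ and $d\rho_j(z_0)\ne0$, and $\alpha_j\in\rr\cup\{\infty\}$
is the slope of the curve $\rho_j=0$ at $z_0$.

\begin{lemma}\label{lem:three}
Let $x_0=p_0\theta_0+t\theta_0^\perp$ and $r=x\cdot\theta_0-p_0$. The
following hold for narrow windows.
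\begin{enumerate}[label=\Alph*.]
\item \textup{(Crossing)} If $g=aH(\rho_1)$ near $z_0$ and
$t\ne\alpha_1$, then $U_\chi$ is smooth near $x_0$.
\item \textup{(Touching)} If $g=aH(p-b(\vp))$ near $z_0$, with $b$ smooth,
$b(\vp_0)=p_0$, $b'(\vp_0)=t$ and $a(z_0)\ne0$, then $U_\chi$ is not
Lipschitz near $x_0$.
\item \textup{(Corner)} If $g=aH(\rho_1)H(\rho_2)$ near $z_0$ and
$t,\alpha_1,\alpha_2$ are distinct, then near $x_0$
\[
U_\chi=k\,|r|+\text{a smooth function},
\]
with $k$ smooth. If $a(z_0)\ne0$, then $k(x_0)\ne0$. If $a=\rho_2$, then
$k=rk_1$ with $k_1$ smooth and $k_1(x_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ near $x_0$ and a narrow window, only values of $g$ near $z_0$
enter \eqref{U}. The functions
\[
w(x,\vp)=\chi(\vp)\,a(\vp,x\cdot\theta),\qquad
F(x,\gamma)=\int_\gamma^\infty w(x,\vp)\,d\vp
\]
are smooth, and so is $\int_\rr w(x,\vp)\,d\vp$.

\smallskip\noindent\emph{Crossing.} Suppose $t\ne\alpha_j$. At
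$(x_0,\vp_0)$, the $\vp$-derivative of $\rho_j(\vp,x\cdot\theta)$ is
$\partial_\vp\rho_j+t\,\partial_p\rho_j\ne0$. By the implicit function
theorem, $\rho_j(\vp,x\cdot\theta)$ has a single zero $\vp=\gamma_j(x)$
near $\vp_0$, and $\gamma_j$ is smooth. Away from this zero,
\begin{equation}\label{step}
H\bigl(\rho_j(\vp,x\cdot\theta)\bigr)\quad\text{equals}\quad
H(\vp-\gamma_j(x))\quad\text{or}\quad 1-H(\vp-\gamma_j(x)).
\end{equation}
So in A, $U_\chi$ is $\pm F(x,\gamma_1(x))$ plus a smooth function, and is
therefore smooth.

\smallskip\noindent\emph{Touching.} We may assume $a(z_0)>0$, so that
$w\ge0$. Put $d(x,\vp)=x\cdot\theta-b(\vp)$. Both $d(x_0,\cdot)$ and its
derivative vanish at $\vp_0$, so
\[
|d(x,\vp)|\le|x-x_0|+C(\vp-\vp_0)^2 .
\]
Let $h>0$ be small and $|x-x_0|<h/4$. Replacing $x$ by $x\pm h\theta_0$
changes $w$ by $O(h)$ and changes $d$ by $\pm h\cos(\vp-\vp_0)$. This
cosine exceeds $1/2$ on $\supp\chi$. Since $H$ is nondecreasing,
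\[
U_\chi(x+h\theta_0)-U_\chi(x-h\theta_0)
\ge\int_{|d(x,\vp)|<h/2}w(x,\vp)\,d\vp-O(h)\ge c\sqrt h-O(h)
\]
with $c>0$, because the range of integration contains the interval
$C(\vp-\vp_0)^2<h/4$. This holds for a whole disk of points $x$, so no
change on a null set makes $U_\chi$ Lipschitz near $x_0$.

\smallskip\noindent\emph{Corner.} Multiply the two factors \eqref{step}.
The terms with at most one Heaviside function contribute smooth functions,
as in A. The remaining term is $\pm H(\vp-\max(\gamma_1,\gamma_2))$, and it
contributes $\pm F(x,\max(\gamma_1,\gamma_2))$. Now
\[
F\bigl(x,\max(\gamma_1,\gamma_2)\bigr)
=\tfrac12\bigl(F(x,\gamma_1)+F(x,\gamma_2)\bigr)
-\tfrac12\,\overline w(x)\,|\gamma_2-\gamma_1|,
\]
where
$\overline w(x)=\int_0^1w(x,\gamma_1+\lambda(\gamma_2-\gamma_1))\,d\lambda$
is smooth and $\overline w(x_0)=a(z_0)$. Both $\gamma_j$ equal $\vp_0$ on
$L_0$. Implicit differentiation gives
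\[
\nabla\gamma_j(x_0)=\frac{\theta_0}{\alpha_j-t},
\]
read as $0$ if $\alpha_j=\infty$. These two gradients differ, so
$\gamma_2-\gamma_1=e\,r$ with $e$ smooth and $e(x_0)\ne0$. Thus
$k=\mp\frac12\overline w\,|e|$, which is nonzero at $x_0$ if
$a(z_0)\neq0$.

If $a=\rho_2$, then $w=(\vp-\gamma_2(x))\,w_1$ with $w_1$ smooth and
$w_1(x_0,\vp_0)\ne0$. Hence
$\overline w=-e\,r\int_0^1(1-\lambda)\,
w_1(x,\gamma_1+\lambda(\gamma_2-\gamma_1))\,d\lambda$, and the last
integral is nonzero at $x_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:visible}, \ref{thm:curve},
\ref{thm:streak} and \ref{thm:complete}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:visible}]
In A, the sinogram $(\onea-1)Rf$ vanishes near $z_0$, and its
reconstruction is $\LA f-f$. In B, the sinogram $\onea Rf$ vanishes near
$z_0$, since $A\cap\supp(Rf)$ is closed. Proposition \ref{prop:U}\,C gives
both parts. Part C is part A applied to each line through $x$.
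\end{proof}

Near a smooth point or a corner $z_0$, the boundary divides a small
neighborhood into two connected pieces. Each lies inside $A$ or outside
$A$. They are not both inside, since $A$ is closed and $z_0\in\bd(A)$.
They are not both outside, since $A$ is the closure of its interior. So,
almost everywhere near $z_0$, one of $\onea$ and $1-\onea$ equals
\begin{equation}\label{local}
H(\rho_1)\ \text{ at a smooth point},\qquad
H(\rho_1)H(\rho_2)\ \text{ at a corner},
\end{equation}
for suitable defining functions $\rho_j$. For a graph we take
$\rho_1=p-b(\vp)$.

If $f$ is smooth normal to $L_0$, then $a=Rf$ is smooth near $z_0$ by
Lemma \ref{lem:Rf}. Replacing $g=a\onea$ by $a(1-\onea)$ only changes the
sign of $U_\chi$ and adds a smooth function. So Lemma \ref{lem:three}
applies to $g=\onea Rf$ in either case.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
We have $x_b'=(b+b'')\theta^\perp$. If the curve lies in a line with
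normal $n$, then $(b+b'')\,n\cdot\theta^\perp=0$ on $I$. The second factor
has isolated zeros, so $b+b''=0$ and $x_b$ is constant. This proves A.

The point $x_b(\vp_0)$ is the point of $L_0$ with $t=b'(\vp_0)$. At every
other point of $L_0$, Lemma \ref{lem:three}\,A and Proposition
\ref{prop:U}\,A exclude the directions $\pm\theta_0$. This proves B(1).
Part B(2) is Theorem \ref{thm:visible}\,B at $z_0$ and at nearby points.

If $Rf(z_0)\ne0$, then Lemma \ref{lem:three}\,B and Proposition
\ref{prop:U}\,B put one of $(x_b(\vp_0),\pm\theta_0)$ in $\WF(\LA f)$.
Since $\LA f$ is real, both are there, and neither lies in $\WF(f)$. By
Lemma \ref{lem:Rf}, the same hypotheses hold at $(\vp,b(\vp))$ for all
$\vp$ near $\vp_0$. This proves B(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:streak}]
In B we have $\alpha_1=\infty$, so Lemma \ref{lem:three}\,A and
Proposition \ref{prop:U}\,A apply at every point of $L_0$.

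In C, Lemma \ref{lem:three}\,C, Example \ref{ex:kink} and Proposition
\ref{prop:U}\,A show that $(x_0,\pm\theta_0)\in\WF(\LA f)$ for all but at
most two points $x_0\in L_0$. The wavefront set is closed, so this holds
for all $x_0\in L_0$.

For A, let $\alpha_1$ be the slope of the boundary. Choose
$\alpha_2\ne\alpha_1$ such that $y=p_0\theta_0+\alpha_2\theta_0^\perp$ is
interior to $D$. For small $\varepsilon>0$ let $q=y-\varepsilon\theta_0$
and
\[
f(x)=\frac2\pi\sqrt{(\varepsilon^2-|x-q|^2)_+}\,.
\]
The support of $f$ is a disk in $D$ that meets $L_0$ only at $y$.
Integration gives $Rf=\rho_2H(\rho_2)$ with
$\rho_2=\varepsilon^2-(p-q\cdot\theta)^2$, and the curve $\rho_2=0$ has
slope $\alpha_2$ at $z_0$. Since $Rf$ is not smooth at $z_0$, Lemma
\ref{lem:Rf} shows that $f$ is singular normal to $L_0$, necessarily at
$y$. Choosing the sign of $\rho_1$ in \eqref{local}, we have
$\onea Rf=\rho_2H(\rho_1)H(\rho_2)$ near $z_0$. By Lemma
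\ref{lem:three}\,C, near all but at most two points of $L_0$ the function
$U_\chi$ is $k_1r|r|$ plus a smooth function, with $k_1\ne0$. Conclude as
in C.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Theorem \ref{thm:visible} gives $z_0\in\bd(A)$. If (ii) and (iii) both
fail, the slope is finite by Theorem \ref{thm:streak}\,B, and
$x=x_b(\vp_0)$ by Theorem \ref{thm:curve}\,B(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:Sobolev}}\label{app:Sobolev}

\begin{proof}[Proof of part A]
By Proposition \ref{prop:U}\,C and (W3), we may multiply the data by a
smooth symmetric function that equals $1$ near $z_0$ and has small support
around $z_0$ and $(\vp_0+\pi,-p_0)$. For $|\vp-\vp_0|\le\pi/2$ the new
sinogram is $g=aH(\pm(p-b(\vp)))$, with $a\in C_c^\infty$ and
$a(z_0)\ne0$. Let $u=\B g$. Two integrations by parts in \eqref{slice}
give, uniformly in $\vp$,
\begin{equation}\label{asymp}
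\hat u(\tau\theta)=\pm\frac{a(\vp,b(\vp))}{i\tau}\,e^{-i\tau b(\vp)}
+O(\tau^{-2}),\qquad|\tau|\to\infty .
\end{equation}
Thus $|\hat u(\xi)|\le C/(1+|\xi|)$, and $u\in H^s(\rr^2)$ for $s<0$.

Now let $\psi$ be any cutoff at $x_b(\vp_0)$, and fix $\vp$ near $\vp_0$.
The function $\tau\theta\mapsto\tau b(\vp)$ is homogeneous of degree one
with gradient $x_b(\vp)$. Its value at $\tau\theta-\eta$, for fixed
$\eta\in\rr^2$, is therefore $\tau b(\vp)-x_b(\vp)\cdot\eta+o(1)$. By
\eqref{asymp},
\[
\pm i\tau\,e^{i\tau b(\vp)}\,\hat u(\tau\theta-\eta)\longrightarrow
a(\vp,b(\vp))\,e^{ix_b(\vp)\cdot\eta}\qquad\text{as }|\tau|\to\infty,
\]
and the left side is bounded by $C(1+|\eta|)$. Multiply by
$(2\pi)^{-2}\hat\psi(\eta)$ and integrate in $\eta$. Dominated convergence
gives
\[
|\tau|\,|\widehat{\psi u}(\tau\theta)|\longrightarrow
|a(\vp,b(\vp))\,\psi(x_b(\vp))| .
\]
The limit is positive for all $\vp$ near $\vp_0$. So
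$\int|\widehat{\psi u}(\tau\theta)|^2|\tau|\,d\tau$ diverges on both
half-lines for each such $\vp$. Hence $\widehat{\psi u}$ is not square
integrable on any open cone containing $\theta_0$ or $-\theta_0$.
\end{proof}

\begin{proof}[Proof of part B]
Let $t\ne\alpha_1,\alpha_2$. By Lemma \ref{lem:three}\,C and Example
\ref{ex:kink}, $U_\chi$ is in $H^{s+1}$ at $(x_0,\omega\theta_0)$ exactly
when $s+1<3/2$. Proposition \ref{prop:U}\,A gives the first claim.

If $t=\alpha_j$, the $j$th arc lies on a smooth graph $p=b(\vp)$. By Lemma
\ref{lem:Rf}, part A applies at the points of this arc near $z_0$ other
than $z_0$. It gives elements $(x_b(\vp),\omega\theta)$ of $\WF_0(\LA f)$.
They tend to $(x_0,\omega\theta_0)$ as $\vp\to\vp_0$, and $\WF_0(\LA f)$
is closed.
\end{proof}

\begin{remark}\label{rem:complex}
All the theorems hold for complex-valued $f$. Lemma \ref{lem:three}\,A and
C hold for complex $a$ with the same proofs, and reality was used only for
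Theorem \ref{thm:curve}\,B(3). The proof of Theorem \ref{thm:Sobolev}\,A
allows complex $a$ and treats $\theta_0$ and $-\theta_0$ separately, so it
supplies that statement in the complex case.
\end{remark}

\end{document}
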